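\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pa}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.}\ }{\par\medskip}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
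\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\He}{He}

\title{Galois Automorphisms and Classical Groups over Finite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20C33, 20G35}
\keywords{Classical groups, finite rings, character fields, Galois automorphisms, power maps}

\begin{document}

\begin{abstract}
Schaeffer Fry and Taylor described the character fields of symplectic and special orthogonal groups over finite fields of odd order. We determine the character fields of these groups, with their multiplicities, over every finite commutative ring of odd order, by proving that the irreducible characters and the conjugacy classes are isomorphic as Galois sets. The same is true for the unitary group of any finite ring of odd order with involution. It is false for $\Sp_2(\Z/8)$.
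\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}
Every finite group $G$ supplies two permutation actions of $\gal=\Gal(\Q^{\mathrm{ab}}/\Q)=\widehat{\Z}^{\times}$. One is on the set $\Irr(G)$ of irreducible characters, where the stabiliser of $\chi$ cuts out the \emph{character field} $\Q(\chi)$. The other is on the set $\Cl(G)$ of conjugacy classes, through the power maps. If $g\in G$ has order $d$, the stabiliser of its class cuts out the field
\[
\Q_g=\Q(\zeta_d)^{\{k\in(\Z/d)^\times\,\mid\, g^k\text{ is conjugate to }g\}},
\]
which can be computed without knowing any characters. By Brauer's permutation lemma the two actions have the same permutation character. They need not be isomorphic, see Thompson \cite{Th}, so in general the fields $\Q(\chi)$ and $\Q_g$ are different.

For symplectic and special orthogonal groups over a finite field of odd order, the character fields are the subject of Theorems A--C of Schaeffer Fry--Taylor \cite{SFT}. They are expressed there through a Gauss sum and the field $\Q_s$ of a semisimple element $s$ of the dual group. For later work on Galois actions over finite fields, see \cite{SFTV,DuM,Ru}. Over a ring such as $\Z/p^r$ there is no list of irreducible characters comparable to Lusztig's. Characters have been constructed for rings of length two \cite{Si} and in the regular case \cite{Sh}. The results on fields of values known to us concern special families, such as Weil characters \cite{CMS} and the real characters of $\GL_2$ and $\GU_2$ \cite{GLS}. Our first result removes the assumption that the base ring is a field.
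\end{pa}

\begin{mthm}\label{A}
Let $R$ be a finite commutative ring of odd order and let $V$ be a free $R$-module of finite rank with a unimodular alternating or symmetric form. Let $G$ be $\Sp(V)$, $\GO(V)$ or $\SO(V)$. Then $\Cl(G)$ and $\Irr(G)$ are isomorphic $\gal$-sets. In particular, there is a bijection $g^G\mapsto\chi_g$ between them such that
\[
\Q(\chi_g)=\Q_g\qquad\text{for all }g\in G.
\]
Moreover, the isomorphism can be chosen to commute with the following automorphisms:
\begin{enumerate}
\item those induced by $\GO(V)$, if $G=\SO(V)$;
\item those induced by similitudes of $V$ that are semilinear for an automorphism of $\cO$, if $G=\Sp(V)$ or $\GO(V)$ and $R=R_0\otimes_{\Z}\cO$. Here $R_0$ is local with residue field $\F_p$, and $\cO$ is a Galois ring of the same characteristic as $R_0$.
\end{enumerate}
\end{mthm}

\begin{pa}
The rings in (ii) include $\F_q$, $\Z/p^r$ and $\F_q[t]/(t^r)$. Thus (i) accounts for the graph automorphism and (ii) for diagonal and field automorphisms. We do not know whether (ii) holds for $\SO(V)$.

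When $R=\F_q$ we also obtain the field of each character from its Lusztig parameters, see Corollary~\ref{cor:fields}. This gives a short proof of \cite[Thm.~A(i)]{SFT}, and of \cite[Thms.~B, C]{SFT} with two adjustments explained in Remark~\ref{rem:adjust}. For general $R$ the bijection comes from a counting argument and is not canonical. It determines exactly which fields occur and how often.

The proof makes essential use of subgroups that are not themselves classical groups, and the conclusion holds for these as well.
\end{pa}

\begin{mthm}\label{B}
Let $A$ be a finite ring of odd order, not necessarily commutative, with an involution $*$. Let $G=\{g\in A\mid g^*g=1\}$. Then $\Cl(G)$ and $\Irr(G)$ are isomorphic $\gal$-sets.
\end{mthm}

\begin{pa}
Taking $A=A_1\times A_1^{\mathrm{op}}$ gives the unit group of any finite ring $A_1$ of odd order, for instance $\GL_n(R)$. Other examples are the centraliser in $\Sp(V)$ or $\GO(V)$ of any subgroup, and the stabiliser of any family of submodules of $V$. The latter include all parabolic subgroups.

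All groups in Theorems~\ref{A} and~\ref{B} therefore have as many rational irreducible characters as rational classes. They also satisfy Feit's conjecture that the conductor of an irreducible character is the order of an element, because the conductor of $\Q_g$ divides the order of $g$.

No hypothesis is made on the rank, on the size of the residue fields, or on the structure of the ring. The one remaining hypothesis, that the order is odd, cannot be removed.
\end{pa}

\begin{mthm}\label{C}
The group $\Sp_2(\Z/8)$ has an element $g$ with $\Q_g=\Q(\zeta_8)$, but no irreducible character $\chi$ with $\Q(\chi)=\Q(\zeta_8)$.
\end{mthm}

\subsection*{Structure of the Paper}
\begin{pa}
Section~\ref{sec:perm} recalls some facts on permutation characters, and Section~\ref{sec:fields} treats classical groups over finite fields. After some ring theory in Section~\ref{sec:rings}, we use Clifford theory in Section~\ref{sec:red} to pass from rings to fields. This auxiliary step follows a familiar pattern. The descent to Heisenberg representations is modelled on the work of Halasi \cite{Ha} and Boyarchenko \cite{Bo} on algebra groups, and the resulting characters have the shape of the types of Bushnell--Kutzko \cite{BK}. We need a version that applies simultaneously to a whole family of centralisers, so we give a full proof.

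The reduction produces a parameter set that we cannot list. The main argument, in Section~\ref{sec:count}, compares this set with the set of $p$-elements of $G$ without listing either. It applies Brauer's lemma to all the centralisers at once, and then uses a triangularity argument in the spirit of Burnside's marks and Lov\'asz's homomorphism counting \cite{Lo}. Theorem~\ref{C} is proved in Section~\ref{sec:even}.
\end{pa}

\subsection*{Notation}
\begin{pa}
An element $a=(\alpha,k)\in\Aut(G)\times\gal$ acts on $G$ by $a(g)=\alpha(g)^k$ and on class functions by $af=f\circ a^{-1}$. Thus $k$ acts on character values as the inverse of the usual Galois automorphism, which has no effect on character fields.

We fix an odd prime $p$. We put $\F=\overline{\F}_p$ and let $\mu\leqslant\mathbb{C}^\times$ be the group of roots of unity of $p$-power order. Each element of $\mu$ has a unique square root in $\mu$. For a finite abelian $p$-group $E$ we set $E^\vee=\Hom(E,\mu)$. We write $\gal=\Sigma\times\Sigma'$, where $\Sigma=\Z_p^\times$ and $\Sigma'=\prod_{\ell\neq p}\Z_\ell^\times$. All actions of $\gal$ in a given argument factor through some $(\Z/m)^\times$, and we tacitly pass to this quotient. As $p$ is odd, \emph{the group $\Sigma$ is then cyclic}.

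A \emph{$p$-ring} is a finite ring of $p$-power order. Subrings contain $1$. If $B$ is a ring with involution, then $\tau(g)=(g^*)^{-1}$ is an automorphism of $B^\times$, with group of fixed points $U(B)$. For a nilpotent $*$-stable ideal $I$ we write $U(1+I)=U(B)\cap(1+I)$.
\end{pa}

\section{Permutation Characters}\label{sec:perm}

\begin{lem}[Brauer]\label{lem:brauer}
Let $G$ be a finite group, $a\in\Aut(G)\times\gal$, and $\varepsilon:G\to\{\pm1\}$ a homomorphism. Then
\[
|\{\chi\in\Irr(G)\mid a\chi=\varepsilon\chi\}|=\sum_{c\in\Cl(G),\ ac=c}\varepsilon(c).
\]
\end{lem}

\begin{proof}
Both sides are the trace of $f\mapsto\varepsilon\cdot af$ on the space of class functions.
\end{proof}

\begin{pa}
We will use two standard facts about finite sets acted on by a finite group.
\begin{itemize}
\item[(P1)] Two such sets are isomorphic if each subgroup has equally many fixed points on both. In particular, they are isomorphic if some bijection between them preserves stabilisers, and isomorphic summands can be cancelled.
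\item[(P2)] The permutation characters on the cosets of pairwise non-conjugate cyclic subgroups are linearly independent. In particular, if two sets have the same permutation character and the action on one of them factors through a cyclic group, then they are isomorphic.
\end{itemize}
The first is Burnside's theorem on marks. For the second, evaluate a linear relation at a generator of a largest subgroup occurring in it.
\end{pa}

\section{Classical Groups over Finite Fields}\label{sec:fields}

\begin{pa}
Let $M$ be a finite semisimple $\F_p$-algebra with involution. Put $H=U(M)$ and $\cA=\Aut(M,*)\times\gal$. Decomposing $M$ into $*$-simple factors gives $H=\prod_iH_i$, where each $H_i$ is a general linear, general unitary, symplectic or orthogonal group. Our aim in this section is the following.
\end{pa}

\begin{prop}\label{prop:field}
\leavevmode
\begin{enumerate}
\item The $\cA$-sets $\Irr(H)$ and $\Cl(H)$ are isomorphic.
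\item Let $\delta=\prod_{i\in\cI}\det_i$, where $\cI$ is a non-empty set of orthogonal factors, and let $H'=\ker\delta$. If $\gamma\in\cA$ fixes $\delta$, then there is a bijection $\Irr(H')\to\Cl(H')$ commuting with $H$, with $\Sigma'$ and with $\gamma$.
\end{enumerate}
\end{prop}

\subsection*{Labels}
\begin{pa}\label{pa:GL}
Until the proof of Proposition~\ref{prop:field} we assume that $M$ is $*$-simple. An automorphism $\alpha$ of $(M,*)$ then raises the eigenvalues of elements of $H$ to a fixed power $r=\pm p^j$.

Suppose first that $H=\GL_n(q)$ or $\GU_n(q)$. Classes and characters are indexed by the same set of partition-valued functions $\lambda$ on $\F^\times$, see \cite{LS}. We call these functions \emph{labels}. For a class, $\lambda$ is the Jordan type. For a character, it records the eigenvalues of the semisimple parameter and a unipotent character of its centraliser. The element $a=(\alpha,k)$ acts on labels by
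\begin{equation}\label{eq:labels}
\lambda\mapsto\bigl(t\mapsto\lambda(t^{1/rk})\bigr)\ \text{ for classes},\qquad
\lambda\mapsto\bigl(t\mapsto\lambda(t^{rk})\bigr)\ \text{ for characters}.
\end{equation}
These permutations are mutually inverse. Hence the class and the character labelled $\lambda$ have the same stabiliser in $\cA$.
\end{pa}

\begin{pa}\label{pa:jordan}
Now let $H=\Sp(V)$ or $\GO(V)$, where $V$ is a space over $\F_q$ with form $\mathcal{B}$. The automorphisms of $(M,*)$ are induced by the semilinear similitudes of $V$. We let $X$ denote $H$ or, in the orthogonal case, $\SO(V)$.

A \emph{label} is now a finitely supported function $\lambda$ from $\F^\times\setminus\{\pm1\}$ to partitions such that $\lambda(t)=\lambda(t^q)=\lambda(t^{-1})$. By Wall \cite{Wa} there is a space $V_\lambda$, of the same kind as $V$, with an isometry $g_\lambda$ of Jordan type $\lambda$. The pair $(V_\lambda,g_\lambda)$ is unique up to isometry. The centraliser $\mathbf{L}_\lambda$ of the semisimple part of $g_\lambda$ is a connected Levi subgroup. Its group of rational points $L_\lambda$ is a product of general linear and unitary groups, one for each orbit of eigenvalues $t$. Let $\psi_\lambda\in\Irr(L_\lambda)$ be given on the factor for $t$ by the linear character dual to $t$, multiplied by the unipotent character indexed by $\lambda(t)$. The pair $(\mathbf{L}_\lambda,\psi_\lambda)$ is determined by $\lambda$ up to an isometry of $V_\lambda$.

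We only consider labels for which there is a decomposition $V=V_\lambda\perp V_0$. We write $X_0$ for the group on $V_0$ of the same kind as $X$. Let $\Cl_\lambda(X)$ be the set of classes whose Jordan type away from $\pm1$ is $\lambda$. Let $\Irr_\emptyset(X)$ be the union of the Lusztig series with $s^2=1$ or, for $X=\GO(V)$, the set of characters lying over $\Irr_\emptyset(\SO(V))$. There is a partition $\Irr(X)=\bigsqcup_\lambda\Irr_\lambda(X)$ with the following description. Unless $V$ is orthogonal and $V_0=0$, we have bijections
\begin{equation}\label{eq:jordan}
\begin{aligned}
\Cl_\emptyset(X_0)&\to\Cl_\lambda(X),&g_0&\mapsto g_\lambda g_0,\\
\Irr_\emptyset(X_0)&\to\Irr_\lambda(X),&\psi_0&\mapsto\pm R_{L_\lambda\times X_0}^{X}(\psi_\lambda\boxtimes\psi_0).
\end{aligned}
\end{equation}
In the excluded case, $\Cl_\lambda(\SO(V))$ and $\Irr_\lambda(\SO(V))$ are $\GO(V)$-orbits of size two, represented by $g_\lambda$ and $\pm R_{L_\lambda}^{\SO(V)}(\psi_\lambda)$. The corresponding sets for $\GO(V)$ are then single points.

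For $\Sp(V)$ and $\SO(V)$ this is Lusztig's theorem that $\pm R_{\mathbf L}^{\mathbf G}$ is a bijection between the series attached to $s$ when $C_{\mathbf{G}^\star}(s)\leqslant\mathbf{L}^\star$, see \cite[Thm.~3.3.22]{GM}. For $\GO(V)$, with $V_0\neq0$, we use Lusztig induction for disconnected groups \cite[\S2]{DM}. It commutes with restriction to and induction from the identity components, and with multiplication by $\det$. On the series in question the cohomology is concentrated in one degree \cite[\S11]{BR}, so $\pm R$ takes characters to characters. The bijection for $\SO(V)$ commutes with a reflection of $V_0$, and so the bijection for $\GO(V)$ follows by Clifford theory.

These maps do not depend on the choice of a parabolic subgroup. Indeed, the character formula \cite[Prop.~2.6]{DM} expresses them through two-variable Green functions of connected groups. Those are independent of the parabolic subgroup because the Mackey formula holds for $q>2$ \cite{BM}. Hence Lusztig induction commutes with semilinear similitudes. It also commutes with $\gal$, as Green functions are rational. It follows that $\cA$ permutes the sets $\Cl_\lambda(X)$ and $\Irr_\lambda(X)$ according to \eqref{eq:labels}. In particular, these two sets have the same stabiliser $\cA_\lambda$.
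\end{pa}

\begin{lem}\label{lem:trace}
Let $a=(\alpha,k)\in\cA_\lambda$.
\begin{enumerate}
\item If $V$ is orthogonal and $V_0=0$, then $a$ acts trivially on $\Cl_\lambda(\SO(V))$ if and only if it acts trivially on $\Irr_\lambda(\SO(V))$.
\item In all other cases we can multiply $\alpha$ by an element of $X$ so that it preserves $V_0$, and so that both maps \eqref{eq:jordan} intertwine $a_0=(\alpha|_{V_0},k)$ with $a$.
\item For $\varepsilon\in\{1,\det\}$ we have
\[
|\{\chi\in\Irr_\lambda(X)\mid a\chi=\varepsilon\chi\}|=\sum_{c\in\Cl_\lambda(X),\ ac=c}\varepsilon(c).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i). Here $\SO(V)$ is its own dual group. The two classes are distinguished by the geometric class of their semisimple part $s$, and the two characters by their geometric Lusztig series. Inner diagonal automorphisms preserve both, so we may take $\alpha$ to be a product of the standard field and graph automorphisms. These are self-dual \cite[\S7]{SFT}. By the description of the action on Lusztig series recalled in \cite[\S16]{SFT}, both conditions then say that $\alpha(s)^k$ is geometrically conjugate to $s$.

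(ii). The space $\alpha(V_\lambda)$ carries the isometry $a(g_\lambda)$ of type $\lambda$, so it is isometric to $V_\lambda$. By Witt's theorem we may multiply $\alpha$ by an element of $H$ so that it preserves $V_\lambda$ and $V_0$. Multiplying further by an isometry of $V_\lambda$, we may assume that $a$ fixes $(\mathbf L_\lambda,\psi_\lambda)$. If $X=\SO(V)$, we use a reflection of $V_0$ to ensure that the total adjustment has determinant $1$. The claim for characters now holds. The element $a(g_\lambda)$ is conjugate to $g_\lambda$ by an isometry of $V_\lambda$. In the orthogonal case this isometry has determinant $1$, by (i) applied to $V_\lambda$. This gives the claim for classes.

(iii). We use induction on $\dim V$. For $\lambda\neq\emptyset$ the identity follows from (i), (ii) and the induction hypothesis. The sum of the identities over all $a$-stable labels is Lemma~\ref{lem:brauer}. Hence the identity also holds for $\lambda=\emptyset$.
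\end{proof}

Call a class or character of $\SO(V)$ \emph{split} if it is not fixed by $\GO(V)$.

\begin{lem}\label{lem:simple}
The $\cA_\lambda$-sets $\Irr_\lambda(H)$ and $\Cl_\lambda(H)$ are isomorphic, and $\cA_\lambda\cap\Sigma'$ acts trivially on them. In the orthogonal case, the sets of split elements of $\Irr_\lambda(\SO(V))$ and $\Cl_\lambda(\SO(V))$ are also isomorphic $\cA_\lambda$-sets.
\end{lem}

\begin{proof}
By (i) and (ii) of Lemma~\ref{lem:trace} we may assume that $\lambda=\emptyset$ and $V\neq0$. Let $g$ represent a class in $\Cl_\emptyset(H)$, let $u$ be its unipotent part, and put $y=u-u^{-1}$. For each eigenvalue $\pm1$ and each $j$, the multiplicity space of the Jordan blocks of size $j$ carries the form induced by $\mathcal B(v,y^{j-1}w)$. This form is symmetric when $j$ is odd in the orthogonal case, and when $j$ is even in the symplectic case. The class of $g$ is determined by its Jordan type and the discriminants of these symmetric forms \cite{Wa}.

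If $\alpha$ has multiplier $\nu$, then $(\alpha,k)$ preserves the Jordan type and, up to a field automorphism, multiplies the $j$th form by $\nu k^{j-1}$. So $\cA$ acts on $\Cl_\emptyset(H)$ through the homomorphism to $\F_q^\times/\F_q^{\times2}$ given by
\begin{equation}\label{eq:quadratic}
(\alpha,k)\mapsto\nu\ \text{ for }\GO(V),\qquad(\alpha,k)\mapsto\nu k\ \text{ for }\Sp(V).
\end{equation}
The first assertion now follows from Lemma~\ref{lem:trace}(iii) and (P2).

A class in $\Cl_\emptyset(\SO(V))$ is split exactly when all Jordan blocks have even size. Its $\GO(V)$-orbit is then determined by the Jordan type. The subspace $\sum_i(\ker y^i\cap\im y^i)$ is totally isotropic of dimension $\frac12\dim V$, and it is the same for $g$ and $g^k$. The two classes in the orbit are distinguished by which of the two $\SO(V)$-orbits of such subspaces contains it. Thus a subgroup $\cA^+\leqslant\cA$ of index two, containing no reflection, fixes every split class, if there are any.

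Let $n$ be the number of split classes and let $t$ be a reflection. For $a=1$, and more generally for $a\in\cA^+$, the number of fixed points of $a$ on $\Cl_\emptyset(\SO(V))$ exceeds that of $at$ by $n$. By Lemma~\ref{lem:trace}(iii) the same holds on $\Irr_\emptyset(\SO(V))$, where only split characters contribute to the difference. The case $a=1$ shows that there are $n$ split characters. The general case shows that $\cA^+$ fixes all of them.
\end{proof}

\begin{cor}\label{cor:fields}
Let $\chi\in\Irr_\lambda(X)$ and let $\Q_\lambda$ be the fixed field of $\cA_\lambda\cap\gal$. Then $\Q(\chi)=\Q_\lambda$, with the following exceptions.
\begin{enumerate}
\item If $X=\Sp(V)$ and $\chi$ is moved by a diagonal automorphism, then $\Q(\chi)=\Q_\lambda\bigl(\sqrt{(-1)^{(q-1)/2}q}\,\bigr)$.
\item If $X=\SO(V)$ and $\chi$ is split, then $\Q(\chi)=\Q_{g_\lambda}$, computed in $\SO(V_\lambda)$.
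\end{enumerate}
\end{cor}

\begin{proof}
For $X=H$ use Lemma~\ref{lem:trace}(ii) and \eqref{eq:quadratic}. A non-split character of $\SO(V)$ is a restriction from $\GO(V)$, and its field contains $\Q_\lambda$. For split characters we use Lemma~\ref{lem:simple}. Its proof shows that $\gal$ fixes every split class in $\Cl_\emptyset(\SO(V_0))$, so a split class $g_\lambda g_0$ has field $\Q_{g_\lambda}$.
\end{proof}

\begin{rem}\label{rem:adjust}
This differs in two respects from Theorems B and C as stated in the arXiv version of \cite{SFT}. First, $\Q_\lambda$ can be larger than $\Q_s$. In $\SO_9(11)$, take $t$ of order $5$ with $\lambda(t^{\pm1})=(2)$ and $\lambda(t^{\pm2})=(1^2)$. Then $\Q_s=\Q$ but $\Q_\lambda=\Q(\sqrt5)$. Second, the square root need not occur when $s$ has eigenvalue $-1$. In $\Sp_4(q)$, the series of an involution with centraliser $\GO_4^+(q)$ has a unique character of degree $q(q^2+1)$, which is therefore rational.
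\end{rem}

\subsection*{Products}
\begin{proof}[Proof of Proposition~\ref{prop:field}]
(i). If $M$ is $*$-simple, then \ref{pa:GL} and Lemma~\ref{lem:simple} give a bijection that preserves stabilisers. By (P1) there is an equivariant one. Fix such a bijection for one algebra in each isomorphism class. By equivariance it transports unambiguously to all isomorphic algebras. For general $M$ we take the product of these bijections. In the same way we fix compatible equivariant bijections between the split characters and split classes of the special orthogonal groups.

(ii). Call a class or character of $H'$ \emph{split} if $H$ moves it. Let $H^\circ\leqslant H'$ be obtained from $H$ by replacing $H_i$ with its special orthogonal subgroup for each $i\in\cI$.

A character $\chi\in\Irr(H)$ restricts reducibly to $H'$ exactly when $\chi_i\det_i=\chi_i$ for all $i\in\cI$. So induction identifies the split characters of $H'$ with the $H'$-orbits of characters of $H^\circ$ that are split at every $i\in\cI$. Likewise, $C_H(h)\leqslant H'$ exactly when $C_{H_i}(h_i)$ has determinant $1$ for all $i\in\cI$. So the split classes of $H'$ are the $H'$-orbits of classes of $H^\circ$ that are split at every $i\in\cI$. The bijections fixed in (i) therefore match the split parts, equivariantly for the whole stabiliser of $\delta$ in $\cA$.

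The group $H$ acts trivially on the non-split parts. By cancellation it remains to show that
\[
\Irr(H')/H=\Irr(H)/\langle\delta\rangle\qquad\text{and}\qquad\Cl(H')/H=\{c\in\Cl(H)\mid\delta(c)=1\}
\]
have equally many fixed points under each subgroup $\cK\leqslant\langle\gamma\rangle\Sigma'$. We can write $\cK=\langle a\rangle(\cK\cap\Sigma')$ for some $a$. Choose one index $i$ in each cycle of $a$ on the factors of $H$, and let $l_i$ be the length of that cycle.

Both sets map to the set of tuples of labels. On either side, a $\cK$-fixed tuple amounts to a choice, for each chosen $i$, of a label $\lambda_i$ fixed by $a^{l_i}$ and by $\cK\cap\Sigma'$. Fix such a choice. By Lemma~\ref{lem:simple}, the group $\cK\cap\Sigma'$ acts trivially on the two corresponding fibres. The numbers of fixed points of $a$ on these fibres are
\[
\frac12\sum_{\varepsilon\in\{1,\delta\}}\prod_i\bigl|\{\chi\in\Irr_{\lambda_i}(H_i)\mid a^{l_i}\chi=\varepsilon_i^{l_i}\chi\}\bigr|
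\quad\text{and}\quad
\frac12\sum_{\varepsilon\in\{1,\delta\}}\prod_i\sum_{\substack{c\in\Cl_{\lambda_i}(H_i)\\a^{l_i}c=c}}\varepsilon_i(c)^{l_i},
\]
where $\varepsilon_i=\varepsilon|_{H_i}$. Linear and unitary factors contribute $1$ to each product. The remaining factors agree by Lemma~\ref{lem:trace}(iii).
\end{proof}

\section{Unramified Subrings}\label{sec:rings}

\begin{pa}\label{pa:unram}
A $p$-ring $S$ is \emph{unramified} if $\rad S=pS$. Such a ring is a product of matrix rings over Galois rings, and it is a separable $\Z$-algebra, see \cite{Cl,DI}. Hence every derivation from $S$ to a bimodule $E$ is inner, and the functor
\[
E\mapsto E^S=\{x\in E\mid sx=xs\text{ for all }s\in S\}
\]
is exact.

An idempotent $e\in S$ is \emph{basic} if it has rank one in each matrix factor. All basic idempotents are conjugate under $S^\times$. The map
\begin{equation}\label{eq:corner}
E^S\to E/[S,E],\qquad x\mapsto ex,
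\end{equation}
is therefore independent of $e$, and it is an isomorphism. Indeed, Morita equivalence reduces this to the commutative ring $eSe$. When $S$ is commutative, the separability idempotent gives $E=E^S\oplus[S,E]$.

Let $B$ be a $p$-ring with radical $J$, and write $\overline B=B/J$. If $S\subseteq B$ is unramified, then $B^S/J^S=\overline B{}^S$. This is the centraliser of a semisimple subalgebra of a semisimple $\F_p$-algebra, so it is semisimple. Hence $\rad(B^S)=J^S$.

A \emph{coefficient subring} of $B$ is an unramified subring $T$ with $T+J=B$. It satisfies $T\cap J=pT$. Every $p$-ring has a coefficient subring \cite{Az,Cl}.
\end{pa}

\begin{lem}\label{lem:coeff}
Let $B$ be a $p$-ring with involution and with radical $J$.
\begin{enumerate}
\item If $I\subseteq J$ is a $*$-stable ideal, then $U(B)\to U(B/I)$ is surjective.
\item Two homomorphisms $f,f'$ from an unramified ring to $B$ that agree modulo $J$ are conjugate under $1+J$. If they respect involutions, they are conjugate under $U(1+J)$.
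\item If $S\subseteq B$ is a $*$-stable unramified subring, then the $*$-stable coefficient subrings containing $S$ form a single non-empty orbit under $U(1+J^S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The fibre in $B^\times$ over a unitary element is $\tau$-stable and has odd size.

(ii). If $\sum a_i\otimes b_i$ is a separability idempotent, then $u=\sum f'(a_i)f(b_i)$ lies in $1+J$ and satisfies $f'(a)u=uf(a)$ for all $a$. The elements of $1+J$ with this property form a coset of a $p$-group. If $f$ and $f'$ respect involutions, this coset is $\tau$-stable and so contains a fixed point.

(iii). At first we ignore the involution. Let $T$ be a coefficient subring of $B$, and let $S'$ be a coefficient subring of $\{(s,t)\in S\times T\mid s\equiv t\bmod J\}$. By Nakayama's lemma $S'$ projects onto $S$. Applying (ii) to the two projections $S'\to B$ shows that $S$ is $(1+J)$-conjugate to a subring of $T$. If $S$ is itself a coefficient subring, this subring is all of $T$, again by Nakayama's lemma.

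Suppose now that $T$ and $uTu^{-1}$ both contain $S$, where $u\in1+J$. Apply (ii) in $T$ to the maps $s\mapsto s$ and $s\mapsto u^{-1}su$. This allows us to replace $u$ by an element of $1+J^S$. So the $p$-group $1+J^S$ is transitive on the non-empty set of coefficient subrings containing $S$. The claim follows from Glauberman's lemma \cite[13.8, 13.9]{Is} for the action of $\tau$.
\end{proof}

\begin{pa}\label{pa:setup}
From now until the end of Section~\ref{sec:count}, we let $A$ be a $p$-ring with involution and put $U=U(A)$. We fix a ring homomorphism $\pi:A\to M_n(\F)$ that turns $*$ into transposition, allowing $n=0$. We set
\[
\delta=\det\circ\,\pi:U\to\{\pm1\},\qquad G=\ker\delta.
\]
All subrings of $A$ that we call unramified are now understood to be $*$-stable. For a $*$-stable subring $B$ we put $G(B)=G\cap B$.

The character $\delta|_{U(B)}$ is trivial on $p$-elements, so it factors through $U(\overline B)$. There it is a product of determinants of orthogonal factors, possibly empty. To see this, restrict $\pi$ to a $*$-stable coefficient subring of $B$. This gives a representation of $\overline B\otimes\F$. Its determinant is an algebraic character of $U(\overline B\otimes\F)$ with values $\pm1$, and so is trivial on the identity component.
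\end{pa}

\section{Reduction to the Semisimple Case}\label{sec:red}

\begin{pa}
A \emph{datum} is a triple $(B,I,\theta)$. Here $B\subseteq A$ is a $*$-stable subring, $I$ is a $*$-stable ideal of $B$ contained in $J=\rad B$, and $\theta:1+I\to\mu$ is a $\tau$-invariant homomorphism such that
\begin{equation}\label{eq:datum}
\theta(1+bx)=\theta(1+xb)\qquad\text{for all }b\in B,\ x\in I.
\end{equation}
This is Vaserstein's relation from the description of relative $K_1$. It implies that $\theta$ is $B^\times$-invariant. Given a datum, define a $*$-stable ideal $Z=\{x\in J\mid Jx+xJ\subseteq I\}$ and a pairing
\[
\langle a,x\rangle=\theta(1+ax)\,\theta(1+xa)^{-1}\qquad(a\in J,\ x\in Z).
\]
We will use the following identities, which are familiar from Dennis--Stein symbols:
\begin{align}
(1+ax)(1+ay)&=1+a(x+y+xay),&(1+xa)(1+ya)&=1+(x+y+xay)a,\label{eq:DS1}\\
(1+ax)(1+bx)&=1+(a+b+axb)x,&(1+xa)(1+xb)&=1+x(a+b+axb).\label{eq:DS2}
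\end{align}
\end{pa}

\begin{lem}\label{lem:pairing}
The pairing induces a biadditive map $J/I\times Z/I\to\mu$, which is alternating on $Z/I$. For $a\in J$, $x\in Z$ and $b,c\in B$ we have
\[
\langle bac,x\rangle=\langle a,cxb\rangle,\qquad\langle a^*,x^*\rangle=\langle a,x\rangle,\qquad\theta([1+a,1+x])=\langle a,x\rangle,
\]
where $[g,h]=ghg^{-1}h^{-1}$. In particular, $\langle J^2,Z\rangle=1$.
\end{lem}

\begin{proof}
By \eqref{eq:DS1} we have $\langle a,x\rangle\langle a,y\rangle=\langle a,x+(1+xa)y\rangle$. If $y\in I$ then $\langle a,y\rangle=1$, and $y\mapsto(1+xa)y$ permutes $I$. So $\langle a,x\rangle$ depends only on $x+I$. As $xay\in I$ for all $y\in Z$, it is then additive in $x$. The same argument with \eqref{eq:DS2} treats the first variable. Clearly $\langle x,x\rangle=1$.

The first formula follows from \eqref{eq:datum}, since $acx$ and $xba$ lie in $I$. The second follows from $\theta(g^*)=\theta(g)^{-1}$. For the third, put $y=x(1+a)^{-1}$ and $y'=y(1+y)^{-1}$. Then $y'\equiv x\bmod I$, and
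\[
[1+a,1+x]=(1+y+ay)(1+y+ya)^{-1}=(1+ay')(1+y)(1+y'a)^{-1}(1+y)^{-1}.
\]
Applying $\theta$ gives $\langle a,y'\rangle=\langle a,x\rangle$.
\end{proof}

\subsection*{Extensions and Derivations}
\begin{pa}
Let $K$ be a $*$-stable ideal of $B$ with $I\subseteq K\subseteq Z$. We identify $E=K/I$ with $(1+K)/(1+I)$, so that $\tau$ acts on $E$ by $x\mapsto-x^*$. Let $\Phi(K)$ be the set of functions $\phi:1+K\to\mu$ that extend $\theta$ and satisfy
\[
\phi(gh)=\phi(g)\phi(h)\langle g-1,h-1\rangle^{1/2}.
\]
This set is non-empty, by Baer's trick. Indeed, pushing out $1+K$ along $\theta$ gives a central extension of $E$ by $\mu$. The new product $g\circ h=gh[g,h]^{-1/2}$ makes this an abelian group. As $\mu$ is divisible, there is a retraction onto $\mu$, and any retraction gives an element of $\Phi(K)$.

Thus $\Phi(K)$ is a torsor under $E^\vee$, on which $B^\times$ and $\tau$ act. We make $E^\vee$ a $B$-bimodule by $(b\xi c)(x)=\xi(cxb)$. For $\phi\in\Phi(K)$ we set
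\[
\partial_\phi(b)(x)=\phi(1+bx)\,\phi(1+xb)^{-1}\qquad(b\in B,\ x\in K).
\]
\end{pa}

\begin{lem}\label{lem:derivation}
The map $\partial_\phi$ is a derivation $B\to E^\vee$, and $\partial_\phi(c)=\langle c,-\rangle$ for $c\in K$. Multiplying $\phi$ by $\xi\in E^\vee$ changes $\partial_\phi$ by the inner derivation $b\mapsto\xi b-b\xi$. The subring $B_\phi=\ker\partial_\phi$ satisfies $B_{\phi\circ\tau}=B_\phi^*$, and $B_\phi^\times$ is the stabiliser of $\phi$ in $B^\times$.
\end{lem}

\begin{proof}
Write $\partial=\partial_\phi$. Both $\langle bx,by\rangle$ and $\langle xb,yb\rangle$ equal $\langle x,byb\rangle$. So \eqref{eq:DS1} gives
\[
\partial(b)(x+y+xby)=\partial(b)(x)\,\partial(b)(y).
\]
As in Lemma~\ref{lem:pairing}, it follows that $\partial(b)\in E^\vee$. For $c\in K$ we have $\partial(c)=\langle c,-\rangle$ by definition.

Next, $\langle bx,cx\rangle=\langle bxc,x\rangle=\langle xb,xc\rangle^{-1}$ for $b,c\in B$. So \eqref{eq:DS2} gives
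\begin{equation}\label{eq:additive}
\partial(b+c+bxc)(x)=\partial(b)(x)\,\partial(c)(x)\,\langle bxc,x\rangle.
\end{equation}
The map $c\mapsto c+bxc$ permutes $K$ and is the identity modulo $I$. Hence \eqref{eq:additive} yields $\partial(b+c')(x)=\partial(b)(x)\langle c',x\rangle$ for all $b\in B$ and $c'\in K$. Applying this to the left side of \eqref{eq:additive}, with $c'=bxc$, shows that $\partial$ is additive. The identity $\partial(bc)(x)=\partial(b)(cx)\,\partial(c)(xb)$ is immediate from the definition, and it is the Leibniz rule.

The effect of $\xi$ is clear. The formula $B_{\phi\circ\tau}=B_\phi^*$ follows from $\phi(g^{-1})=\phi(g)^{-1}$. Finally, for $g\in B^\times$ we have $1+gx=g(1+xg)g^{-1}$. So $\partial(g)$ is trivial exactly when $g$ fixes $\phi$.
\end{proof}

\subsection*{The Heisenberg Case}
We call a datum \emph{Heisenberg} if $J^2\subseteq I$ and the pairing on $J/I$ is non-degenerate. This includes the case $J=I$.

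\begin{lem}\label{lem:kappa}
To each Heisenberg datum $(B,I,\theta)$ one can attach a character $\kappa\in\Irr(U(B))$ whose restriction to $U(1+J)$ is the unique irreducible character lying over $\theta|_{U(1+I)}$. The assignment commutes with isomorphisms of data and with $\gal$.
\end{lem}

\begin{proof}
As $|\Phi(J)|$ is odd, we may choose a $\tau$-invariant $\phi\in\Phi(J)$. Put $C=B_\phi$. By Lemma~\ref{lem:derivation}, $\partial_\phi$ maps $J$ onto $(J/I)^\vee$ with kernel $I$. Hence $C+J=B$ and $C\cap J=I=\rad C$.

We claim that $\theta$ extends uniquely to a homomorphism $\tilde\theta:C^\times\to\mu$. Uniqueness holds because $\overline C{}^\times$ is a product of general linear groups over fields of odd order, so its abelianisation is a $p'$-group. For existence, take a coefficient subring $T\subseteq C$. Consider one factor $M_l(\cO)$ of $T$, with matrix units $e_{ij}$. For $x\in p\cO$, the relation \eqref{eq:datum} gives
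\[
\theta(1+xe_{ij})=1\quad(i\neq j),\qquad\theta(1+xe_{ii})=\theta(1+xe_{11}).
\]
These elements generate $1+pT$, so $\theta|_{1+pT}$ factors through the determinants of the factors of $T$. It therefore extends to a homomorphism $T^\times\to\mu$. As $C^\times=T^\times(1+I)$ and $\theta$ is invariant, the claim follows.

Let $N=U(1+J)$. By Lemma~\ref{lem:coeff}(i), the quotient $W=N/U(1+I)$ is $(J/I)^\tau$. This is a non-degenerate symplectic space over $\F_p$, because $pJ\subseteq I$ and $\tau$ preserves the pairing. Let $\He(W)=W\times\mu$, with product
\[
(w,z)(w',z')=(w+w',zz'\langle w,w'\rangle^{1/2}).
\]
This group has a unique irreducible representation on which $\mu$ acts tautologically. It extends to $\He(W)\rtimes\Sp(W)$ by \cite[Thm.~2.4]{Ge}. The extension is unique if $|W|\neq9$, since $\Sp(W)$ is then perfect. If $|W|=9$ there are three extensions. Exactly one of them contains the trivial character of $\Sp(W)$, and we take that one.

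By Lemma~\ref{lem:coeff}(i) we have $U(B)=N\,U(C)$. Also $N\cap U(C)=U(1+I)$, and $U(C)$ fixes $\phi$. Hence there is a homomorphism
\[
U(B)\to\He(W)\rtimes\Sp(W),\qquad nc\mapsto\bigl(\bar n,\phi(n)\tilde\theta(c)\bigr)\cdot\mathrm{Ad}(c).
\]
Let $\kappa$ be the pullback of the chosen extension. Its restriction to $N$ is irreducible of degree $|W|^{1/2}$, so it is the only irreducible character of $N$ over $\theta$.

Conjugation by $n\in N$ multiplies $\phi$ by $\langle\bar n,-\rangle^{\pm1}$. So $N$ is transitive on $\Phi(J)^\tau$, and $\kappa$ does not depend on $\phi$. Every other object in the definition of $\kappa$ was specified by a property that is preserved by isomorphisms and by $\gal$.
\end{proof}

\subsection*{Chains of Data}
\begin{pa}\label{pa:chains}
For any datum $(B,I,\theta)$, put $K=\{x\in Z\mid\langle Z,x\rangle=1\}$. By Lemma~\ref{lem:pairing} this is a $*$-stable ideal containing $I$ and $Z\cap J^2$.

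If $K=I$, the datum is Heisenberg. For if $J^2\not\subseteq I$, then the last power of $J$ not contained in $I$ would lie in $Z\cap J^2\subseteq K$. So $J^2\subseteq I$, whence $Z=J$ and the pairing on $J/I$ is non-degenerate.

If $K\neq I$, then each $\phi\in\Phi(K)^\tau$ is a homomorphism, and $(B_\phi,K,\phi)$ is a datum by Lemma~\ref{lem:derivation}. We call it a \emph{successor} of $(B,I,\theta)$. Note that $|B_\phi/K|<|B/I|$.

Let $\cX$ be the finite set of chains of successors that start at $(A,0,1)$ and end at a datum with $K=I$. For $x\in\cX$ we write $(B_x,I_x,\theta_x)$ for the last term, and $J_x=\rad B_x$. The group $U\times\gal$ acts on $\cX$. The factor $\Sigma'$ acts trivially, and $\Sigma$ does not change the rings $B_x$. By Lemma~\ref{lem:derivation} and induction along the chain, the stabiliser of $x$ in $U$ is $U(B_x)$.

For an unramified subring $S\subseteq A$ and a chain $x$ with $S\subseteq B_x$, we put
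\[
G_S=C_G(S)=G(A^S),\qquad H_{x,S}=G(B_x^S)/U(1+J_x^S)\leqslant U(\overline B{}_x^S).
\]
\end{pa}

\begin{prop}\label{prop:reduction}
Let $S\subseteq A$ be unramified. There is an $N_U(S)\times\gal$-equivariant bijection
\[
\{(x,\rho)\mid x\in\cX,\ S\subseteq B_x,\ \rho\in\Irr(H_{x,S})\}/G_S\longrightarrow\Irr(G_S).
\]
\end{prop}

\begin{proof}
Let $(B,I,\theta)$ be a datum with $S\subseteq B$, and let $e\in S$ be a basic idempotent. Define $\theta_S(1+y)=\theta(1+ey)$ for $y\in I^S$. This homomorphism does not depend on $e$, because $S^\times$ fixes $\theta$. It is $\tau$-invariant because $e^*$ is also basic. It inherits \eqref{eq:datum}, so $(B^S,I^S,\theta_S)$ is a datum. We describe the irreducible characters of $G(B^S)$ that lie over the restriction of $\theta_S$ to $N_0=U(1+I^S)$.

Suppose that $K\neq I$, and put $E=K/I$ and $N=U(1+K^S)$. Then $N/N_0=(E^S)^\tau$, by exactness and Lemma~\ref{lem:coeff}(i). Derivations of $S$ are inner, so by Lemma~\ref{lem:derivation} the set of $\phi\in\Phi(K)$ with $S\subseteq B_\phi$ is non-empty. It is a $\tau$-stable torsor under $(E/[S,E])^\vee$, and \eqref{eq:corner} identifies this group $\tau$-equivariantly with $(E^S)^\vee$. As $p$ is odd, the $\tau$-fixed points form a torsor under $(N/N_0)^\vee$.

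It follows that $\phi\mapsto\phi_S|_N$ is a bijection from the successors with $S\subseteq B_\phi$ onto the irreducible characters of $N$ over $\theta_S|_{N_0}$. This bijection is $G(B^S)$-equivariant, so the inertia group of $\phi_S|_N$ is $G(B_\phi^S)$. The Clifford correspondence \cite[6.11]{Is} thus reduces our problem to the same problem for these successors, taken up to $G(B^S)$-conjugacy.

Suppose that $K=I$, and put $E=J/I$. The pairing of $(B^S,I^S,\theta_S)$ on $J^S/I^S=E^S$ is $(a,y)\mapsto\langle ea,y\rangle$. By Lemma~\ref{lem:pairing}, $E^S$ is the orthogonal complement of $[S,E]$. So this pairing is non-degenerate by \eqref{eq:corner}, and $(B^S,I^S,\theta_S)$ is Heisenberg. Let $\kappa$ be the character attached to it by Lemma~\ref{lem:kappa}, restricted to $G(B^S)$. By Gallagher's theorem \cite[6.17]{Is}, the characters we want are the distinct products $\kappa\rho$ with $\rho\in\Irr(G(B^S)/U(1+J^S))$.

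Starting from $(A,0,1)$, we obtain the bijection $(x,\rho)\mapsto\Ind_{G(B_x^S)}^{G_S}(\kappa\rho)$. Each step commutes with $N_U(S)$ and with $\gal$.
\end{proof}

\section{Power Maps and Centralisers}\label{sec:count}

\begin{pa}
A \emph{ringed set} is a finite $U\times\Sigma$-set $\cZ$, together with $*$-stable subrings $B_z\subseteq A$ for $z\in\cZ$, such that $B_{(g,\sigma)z}=gB_zg^{-1}$. We call it \emph{exact} if the stabiliser in $U$ of each $z$ is $U(B_z)$. For an unramified subring $S\subseteq A$ we define
\[
\cC_S(\cZ)=\{(z,s)\mid z\in\cZ,\ S\subseteq B_z,\ s\in G(B_z^S)\text{ a $p'$-element}\}/G_S.
\]
An element $(n,k)\in N_U(S)\times\gal$ acts on this set by $(z,s)\mapsto((n,k_\Sigma)z,ns^kn^{-1})$, where $k_\Sigma$ is the component of $k$ in $\Sigma$.
\end{pa}

\begin{pa}\label{pa:type}
Let $\Omega$ be an orbit in an exact ringed set. Choose $z\in\Omega$ and a $*$-stable coefficient subring $T\subseteq B_z$. Let $D_0$ be the stabiliser of $z$ in $N_U(T)\times\Sigma$, and put $D=D_0\,C_G(T)$. By Lemma~\ref{lem:coeff}(iii), the $U$-conjugacy class of the pair $(T,D)$ depends only on $\Omega$. We call it the \emph{type} of $\Omega$.

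Write $J=\rad B_z$, so that $U(B_z)=U(T)U(1+J)$. An element of $U(1+J)$ that normalises $T$ acts trivially on $T/pT$. By Lemma~\ref{lem:coeff}(ii), applied in $T$, it lies in $U(1+pT)U(1+J^T)$. Exactness therefore gives $D\cap U=U(T)C_G(T)$. Hence
\begin{equation}\label{eq:cyclic}
D/U(T)C_G(T)\ \text{ embeds in $\Sigma$, and so is cyclic.}
\end{equation}
Let $\Omega_{T,D}$ be the ringed set $(U\times\Sigma)/D$ in which the point $(g,\sigma)D$ carries the ring $gTg^{-1}$. It need not be exact.
\end{pa}

\begin{lem}\label{lem:model}
For every unramified $S\subseteq A$, we have $\cC_S(\Omega)\cong\cC_S(\Omega_{T,D})$ as $N_U(S)\times\gal$-sets. In particular, $\cC_S(\Omega)$ depends only on the type of $\Omega$.
\end{lem}

\begin{proof}
Let $\widetilde\Omega$ be the set of pairs $(z',T')$, where $z'\in\Omega$ and $T'$ is a $*$-stable coefficient subring of $B_{z'}$. Attach the ring $T'$ to $(z',T')$. By Lemma~\ref{lem:coeff}(iii) we have $\widetilde\Omega=(U\times\Sigma)/D_0$. The natural maps $\Omega\leftarrow\widetilde\Omega\to\Omega_{T,D}$ induce equivariant maps on $\cC_S$, and we show that these are bijective.

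Let $(z',s)$ represent an element of $\cC_S(\Omega)$. The ring $S[s]$ is $*$-stable. It is a quotient of the group ring over $S$ of a $p'$-group, so it is unramified by Maschke's theorem. By Lemma~\ref{lem:coeff}(iii), some $T'$ contains $S[s]$. Any two choices are conjugate by a $p$-element of $U(B_{z'})$ that centralises $S[s]$. Such an element lies in $G_S$ and fixes $(z',s)$. So the first map is bijective.

The map $\widetilde\Omega\to\Omega_{T,D}$ is surjective and preserves the attached rings. Its fibre through $(z',T')$ is an orbit of $C_G(T')$. If $S[s]\subseteq T'$, then this group lies in $G_S$ and fixes $s$. So the second map is bijective.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\cZ$ and $\cZ'$ be exact ringed sets. Assume that, for every unramified $S\subseteq A$, the sets $\cC_S(\cZ)$ and $\cC_S(\cZ')$ afford the same permutation character of $N_U(S)\times\Sigma$. Then, for every such $S$, they are isomorphic as $N_U(S)\times\gal$-sets.
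\end{prop}

\begin{proof}
By Lemma~\ref{lem:model} it suffices to show that each type occurs equally often in $\cZ$ and $\cZ'$. The same lemma shows that deleting an orbit of the same type from each set preserves the hypothesis. So we may assume that no type occurs in both, and we must show that both sets are empty.

Suppose not. Among the rings $T$ in the types that occur, choose one of largest order and call it $S$. By Lemma~\ref{lem:model}, an orbit contributes to $\cC_S$ only if a conjugate of its ring $T$ contains $S$. By maximality, its type then has the form $(S,D)$. For such a type we have
\[
\cC_S(\Omega_{S,D})=\bigl((N_U(S)\times\Sigma)/D\bigr)\times P,
\]
where $P$ is the set of $p'$-elements of $G$ in the centre of $S$. Here we use that $G_S$ acts trivially on both factors.

The permutation character of $P$ does not depend on $D$. It vanishes nowhere, since $1\in P$ is fixed. Dividing by it, we find that the sum of the characters $\Ind_D^{N_U(S)\times\Sigma}(1)$ over the contributing orbits is the same for $\cZ$ and $\cZ'$. By \eqref{eq:cyclic}, each $D$ is the preimage of a cyclic subgroup of $(N_U(S)/U(S)C_G(S))\times\Sigma$. By (P2), the same conjugacy classes of subgroups $D$ occur on both sides. At least one occurs, and this is a contradiction.
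\end{proof}

\begin{thm}\label{thm:main}
Let $A$, $U$, $\delta$ and $G$ be as in \textup{\ref{pa:setup}}.
\begin{enumerate}
\item The $U\times\gal$-sets $\Irr(G)$ and $\Cl(G)$ are isomorphic.
\item If $\delta=1$ and $S\subseteq A$ is unramified, then the $N_U(S)\times\gal$-sets $\Irr(G_S)$ and $\Cl(G_S)$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
We construct two exact ringed sets. The first is the set $\cU$ of $p$-elements of $U$. The group $U$ acts by conjugation, $\Sigma$ acts by power maps, and $B_u$ is the centraliser of $u$ in $A$. For every unramified $S$, the map $(u,s)\mapsto us$ gives
\begin{equation}\label{eq:U}
\cC_S(\cU)\cong\Cl(G_S).
\end{equation}

The second is the set $\cY$ of pairs $(x,v)$, where $x\in\cX$ and $v$ is a $p$-element of $U(\overline B_x)$. The group $U$ acts by conjugation, and $\sigma\in\Sigma$ acts by $(x,v)\mapsto(\sigma x,v^\sigma)$. The ring $B_{(x,v)}$ is the preimage in $B_x$ of the centraliser of $v$ in $\overline B_x$. This ringed set is exact by \ref{pa:chains}.

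We have $S\subseteq B_{(x,v)}$ if and only if $S\subseteq B_x$ and $v\in H_{x,S}$. In that case $G(B_{(x,v)}^S)$ maps onto $C_{H_{x,S}}(v)$, and the kernel is a $p$-group. So the classes of $p'$-elements of these two groups correspond bijectively. Hence $(x,v,s)\mapsto(x,v\bar s)$ gives
\begin{equation}\label{eq:Y}
\cC_S(\cY)\cong\{(x,c)\mid x\in\cX,\ S\subseteq B_x,\ c\in\Cl(H_{x,S})\}/G_S.
\end{equation}
Both \eqref{eq:U} and \eqref{eq:Y} are $N_U(S)\times\gal$-equivariant.

Compare \eqref{eq:Y} with Proposition~\ref{prop:reduction}. Both $\cC_S(\cY)$ and $\Irr(G_S)$ map to the set of $G_S$-orbits of chains $x$ with $S\subseteq B_x$. The fibres are $\Cl(H_{x,S})$ and $\Irr(H_{x,S})$. By Brauer's lemma for the groups $H_{x,S}$, the two sets have the same permutation character. By Brauer's lemma for $G_S$ and \eqref{eq:U}, this is also the permutation character of $\cC_S(\cU)$. As this holds for every $S$, Proposition~\ref{prop:rigid} gives
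\[
\cC_S(\cY)\cong\cC_S(\cU)\cong\Cl(G_S)\qquad\text{as $N_U(S)\times\gal$-sets.}
\]

It remains to show that $\Irr(G_S)\cong\cC_S(\cY)$ in the two cases stated. For this it suffices that $\Irr(H_{x,S})$ and $\Cl(H_{x,S})$ are isomorphic under the stabiliser of $x$ in $N_U(S)\times\gal$, for each $x$. If $\delta=1$, then $H_{x,S}=U(\overline B{}_x^S)$ and this is Proposition~\ref{prop:field}(i). This proves (ii).

For (i), take $S$ to be the prime subring of $A$. As $\Sigma$ is cyclic, the stabiliser of $x$ in $U\times\gal$ is generated by $U(B_x)$, by $\Sigma'$ and by one further element. By \ref{pa:setup}, the group $H_{x,S}$ is the kernel in $U(\overline B_x)$ of a product of determinants of orthogonal factors. So Proposition~\ref{prop:field} applies.
\end{proof}

\subsection*{Proofs of Theorems~\ref{A} and~\ref{B}}

\begin{proof}[Proof of Theorem~\ref{B}]
The ring is the product of its $*$-stable $p$-components, with $p$ odd, and $G$ decomposes accordingly. Apply Theorem~\ref{thm:main}(i) with $\delta=1$ to each factor and take the product of the bijections.
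\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Decomposing $R$ as a product, we may assume that it is local. We may also assume that $V\neq0$. Let $A=\End_R(V)$ with the adjoint involution. For $\Sp(V)$ and $\GO(V)$ take $\delta=1$. For $\SO(V)$, let $\pi$ be the action on $V\otimes_R\F$ in an orthonormal basis. An isometry of $V$ has determinant $\pm1$, so $\ker\delta=\SO(V)$. Theorem~\ref{thm:main}(i) now gives the first assertion, together with (i).

For (ii), let $W=\cO^2$ be a hyperbolic plane with its symmetric form. Regard $V\otimes_{\cO}W$ as an $R_0$-module, with the unimodular form obtained by composing the product form with $\mathrm{Tr}_{R/R_0}$. Let $A=\End_{R_0}(V\otimes_{\cO}W)$ and $\delta=1$. The subring $S=\End_{\cO}(W)$ is unramified and $*$-stable, and $A^S=\End_R(V)$ with its adjoint involution. So $G_S$ is $\Sp(V)$ or $\GO(V)$.

Let $g$ be a similitude of $V$ that is semilinear for $\varphi\in\Aut(\cO)$. We have $R^\times=\cO^\times R^{\times2}$, so after scaling $g$ we may assume that its multiplier $\nu$ lies in $\cO^\times$. Define $h:W\to W$ by $h(w_1,w_2)=(\varphi(w_1),\nu^{-1}\varphi(w_2))$. Then $g\otimes h$ preserves the trace form, normalises $S$, and acts on $G_S$ as $g$ does. So (ii) follows from Theorem~\ref{thm:main}(ii).
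\end{proof}

\section{Rings of Even Order}\label{sec:even}

\begin{pa}
Statement \eqref{eq:cyclic} depends on $\Sigma$ being cyclic, which first fails for $(\Z/8)^\times$. We now show that Theorem~\ref{A} itself fails there. Let $G=\Sp_2(\Z/8)=\SL_2(\Z/8)$, a group of order $384$. It is generated by
\[
t=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\text{where }w^2=(wt)^3=-1.
\]
We use two standard facts about the modular group. First, the abelianisation of $G$ is cyclic of order $4$, it is a quotient of $\SL_2(\Z/4)$, and $-1$ maps to its element of order $2$. Second, $\Gamma_0(2)$ is generated by $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}-1&1\\-2&1\end{smallmatrix}\right)$. Its image is a Sylow $2$-subgroup of $G$, which is therefore generated by two elements of order $4$.
\end{pa}

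\begin{proof}[Proof of Theorem~\ref{C}]
Let $k$ be odd. The function $v\mapsto\det(t^kv,v)$ on $(\Z/8)^2$ is $(v_1,v_2)\mapsto kv_2^2$, and its only odd value is $k$. So $t$, $t^3$, $t^5$ and $t^7$ are pairwise non-conjugate, and $\Q_t=\Q(\zeta_8)$.

Suppose that $\chi\in\Irr(G)$ has $\Q(\chi)=\Q(\zeta_8)$. The kernel $N$ of $G\to\SL_2(\Z/4)$ is elementary abelian of order $8$. The three conjugates of $t^4$ form a basis of $N$, which $G$ permutes as the full symmetric group. So $\chi$ lies over a $G$-orbit in $\Irr(N)$ of size $r\in\{1,3\}$, and $r$ divides $\chi(1)$.

The four Galois conjugates of $\chi$ lie over this orbit and have the same value at $-1$. Multiplying them by a linear character of order $4$ gives four more characters over the same orbit, with the opposite value at $-1$. The squares of the degrees of all characters over the orbit add up to $r|G:N|=48r$. Hence $8\chi(1)^2\leqslant48r$.

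If $r=3$, then $\chi(1)=3$ and $\chi$ is induced from a linear character of a Sylow $2$-subgroup. So $\Q(\chi)\subseteq\Q(i)$. The same inclusion holds if $\chi(1)=1$.

This leaves $\chi(1)=2$. The determinant of the representation is trivial on $-1$, so it takes values in $\{\pm1\}$. Neither $w$ nor $wt$ acts as a scalar, while $w^2$ and $(wt)^3$ act as $\pm1$. Therefore $\chi(w)=0$ and $\chi(wt)=\pm1$. The trace of any word in two invertible $2\times2$ matrices is an integral polynomial in their traces, the trace of their product, their determinants and the inverses of these determinants. Hence $\Q(\chi)=\Q(\chi(t))$. But $\chi(t)=\xi\pm\xi^{-1}$ with $\xi^8=1$, and this is fixed by $\zeta_8\mapsto\zeta_8^{-1}$ or by $\zeta_8\mapsto\zeta_8^3$, or lies in $\Q(i)$. This is the final contradiction.
\end{proof}

\end{document}
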